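\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Cm}{\mathbf C}
\newcommand{\Gm}{\mathbf G}
\newcommand{\J}{\mathbf J}
\newcommand{\T}{\mathbf T}
\newcommand{\Y}{\mathbf Y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\f}{\mathbf f}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bz}{\bm{\zeta}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Range}{Range}

\begin{document}
\title{Generic uniqueness of a structured matrix factorization: an elementary proof}
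\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix factorization may become unique when the columns of one factor follow a parametric model. Domanov and De Lathauwer gave six conditions under which this happens for almost all values of the parameters. Their proof rests on the generalized trisecant lemma of algebraic geometry. We give a short proof of the full theorem that uses neither this lemma nor the theory of algebraic varieties. Differentiation of a spurious solution bounds the rank of one explicit matrix from above, and the quotient rule shows that the rank exceeds this bound. Real and complex parameters are handled by the same argument.
\end{abstract}

\section{Introduction}
\subsection{Structured factorizations and uniqueness}
In blind source separation (BSS) one observes a product $\Y=\A\B^T$ and looks for the mixing matrix $\A$ and for the sources, which are the columns of $\B$. If both factors have full column rank, then $\Y$ reveals the column space of $\B$ but does not single out a basis of it. A source model can do so. For instance, the span of $R<N$ distinct exponentials $[1\ x\ \dots\ x^{N-1}]^T$ contains no further exponential, because the Vandermonde determinant does not vanish.

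For most models no such determinant is at hand. Domanov and De Lathauwer \cite[Theorem 1]{DDL} showed that, for generic sources, counting parameters is enough. Their theorem has been applied to independent component analysis and deterministic BSS \cite{DDL} and to block term decompositions \cite{DDL2}.

The derivation in \cite{DDL} replaces the set of admissible sources by its Zariski closure, checks that this variety is irreducible, bounds its dimension and invokes the generalized trisecant lemma \cite[Corollary 4.6.15]{FOV}, \cite[Proposition 2.6]{CC}. The conclusion is then carried back to the parameters in three cases. Related uniqueness results in \cite{JLV,RSW} also quote the trisecant lemma. The proofs of that lemma that we know use the general position theorem for hyperplane sections of curves \cite[Chapter III]{ACGH} or the geometry of joins and their tangent spaces \cite{FOV,Russo}. The proof for lines in \cite{KKT} uses Grassmannians, dimensions of fibers and generic smoothness.

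In this paper one rank comparison replaces both the trisecant lemma and the passage to varieties. Beyond linear algebra and the definitions of field theory we use two textbook facts. The first is the inverse function theorem. The second is that the zeros of a nonzero analytic function on $\CC^m$ form a null set in $\CC^m$, and its real zeros a null set in $\mathbb R^m$ (see, e.g., \cite{Mityagin}). Everything else is proved.

Several ideas are borrowed. The reduction to the column space of $\B$ is that of \cite[Theorem 7]{DDL}, which extends \cite{JS}. That a moving trisecant forces tangent spaces into a small common subspace is classical \cite[Section IV.3]{Hartshorne}. The closest argument we know is the proof of \cite[Theorem 1]{KKT}, and our use of the quotient rule is a version in coordinates of \cite[Proposition 2]{KKT}. Generic points with algebraically independent coordinates are also classical \cite{Weil} and are common in rigidity theory \cite{Connelly}. Derivations are a standard means of turning algebraic dependence into linear dependence \cite[Chapter VIII, \S5]{Lang}, \cite{Ingleton}. Our contribution is to combine these ideas so that one equation at one point is differentiated. No family of secants has to be constructed, no point has to be shown to be smooth, and there is no reduction to curves or to $R=2$.

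\subsection{Notation}
We keep the notation of \cite{DDL}. The field $\FF$ is $\mathbb R$ or $\CC$. Vectors and matrices are set in bold, $\ba_i$ is the $i$th column of $\A$, and $\col\A$ is the column space of $\A$. Spans and ranks are taken over $\CC$, also when $\FF=\mathbb R$. We write $\partial_j$ for the partial derivative in the $j$th variable. A null set is a set of Lebesgue measure zero.

\subsection{Statement of the problem and organization of the paper}
{\em The factorization.}
Let $p_1,\dots,p_N$ and $q_1,\dots,q_N$ be polynomials in $l$ variables, the latter nonzero. Put
\begin{gather*}
U=\{\x\in\CC^l:\ q_1(\x)\cdots q_N(\x)\ne0\},\\
\br(\x)=\left[\frac{p_1(\x)}{q_1(\x)}\ \dots\ \frac{p_N(\x)}{q_N(\x)}\right]^T,\quad \x\in U,
\end{gather*}
and $\Range(\br)=\br(U)$. A source is a vector $\bb(\bz)=\br(\f(\bz))$, where $\bz\in\FF^l$ and $\f=(f_1,\dots,f_l)$ is a given change of variables. We study the $K\times N$ matrix
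\begin{equation}\label{eq:model}
\Y=\A(\z)\B(\z)^T=\sum_{i=1}^R\ba_i(\z)\bb(\bz_i)^T,\quad \z\in\Omega\subseteq\FF^n.
\end{equation}
Here $\bz_1,\dots,\bz_R\in\FF^l$ make up the last $Rl$ entries of $\z$, and the $K\times R$ matrix $\A(\z)$ may depend on all of $\z$ in any way.

{\em Generic uniqueness.}
Decomposition \eqref{eq:model} is {\em unique} if every decomposition of $\Y$ of the same form has the same rank-$1$ terms, up to order. Fix a measure $\mu_n$ on $\FF^n$ that is absolutely continuous with respect to the Lebesgue measure. The decomposition is {\em generically unique} if it is unique for $\mu_n$-almost all $\z\in\Omega$.

{\em Organization.}
Section \ref{sec:main} states the theorem and describes the rank comparison. Section \ref{sec:example} illustrates it for exponential sources, and Section \ref{sec:conclusion} concludes. The proof is in Appendix \ref{app:A}. Appendix \ref{app:B} proves a standard lemma on derivations.

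\section{Main result}\label{sec:main}
Let $\J(\br,\x)=[\partial_1\br(\x)\ \dots\ \partial_l\br(\x)]$ and $\J(\f,\bz)$ be the Jacobian matrices of $\br$ and $\f$. The set $\Range(\br)$ is {\em invariant under scaling} if it contains all complex multiples of its elements.

\begin{theorem}[{\cite[Theorem 1]{DDL}}]\label{th:main}
Let $\Omega\subseteq\FF^n$ with $\mu_n(\Omega)>0$. Suppose that
\begin{enumerate}
\item $\rank\A(\z)=R$ for $\mu_n$-almost all $\z\in\Omega$;
\item each $f_j$ is a quotient of two functions analytic on $\CC^l$;
\item $\J(\f,\bz^0)$ is nonsingular for some $\bz^0\in\CC^l$;
\item $\dim\operatorname{span}\Range(\br)\geq\widehat N$;
\item $\rank\J(\br,\x)\leq\widehat l$ for almost all $\x\in\CC^l$;
\item $R\leq\widehat N-\widehat l$ if $\Range(\br)$ is invariant under scaling, and $R\leq\widehat N-\widehat l-1$ otherwise.
\end{enumerate}
Then \eqref{eq:model} is generically unique.
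\end{theorem}
\begin{proof}
The proof is given in Appendix \ref{app:A}.
\end{proof}

The argument uses the quantities
\begin{equation}\label{eq:T}
\T(\x)=[\br(\x)\ \ \J(\br,\x)],\qquad d=\max_{\x\in U}\rank\T(\x),
\end{equation}
and, for $R\geq 2$, the matrix
\begin{equation}\label{eq:G}
\Gm(\x_1,\dots,\x_R)=[\T(\x_1)\ \T(\x_2)\ \br(\x_3)\ \dots\ \br(\x_R)],
\end{equation}
evaluated at $\x_i=\f(\bz_i)$. The assumptions enter as follows.

$\bullet$ {\em Assumption 1} reduces the problem to excluding {\em spurious sources}, that is, vectors $\br(\y)=\sum_i\lambda_i\br(\x_i)$ with at least two nonzero coefficients, say $\lambda_1$ and $\lambda_2$.

$\bullet$ {\em Assumptions 2--3} ensure that the entries of $\x_1,\dots,\x_R$ can almost always be treated as independent variables. The equation of a spurious source can then be differentiated, which gives $\rank\Gm\leq d+R-1$.

$\bullet$ {\em Assumptions 4--6} ensure that $\Range(\br)$ spans at least $d+R$ dimensions. This gives $\rank\Gm\geq d+R$.

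\section{An example in deterministic signal separation}\label{sec:example}
Consider exponentials $x^t$, with $\f$ the identity and $\A$ an unconstrained matrix of full column rank. Sampling at $t=0,\dots,N-1$ gives $\br(x)=[1\ x\ \dots\ x^{N-1}]^T$. We have $\widehat N=N$, $\widehat l=1$ and $d=2$, and assumption 6 reads $R\leq N-2$. The matrix $\Gm$ is a confluent Vandermonde matrix of rank $R+2$. A spurious source would place all its columns in the span of the $R+1$ vectors $\br(y),\br'(y),\br(x_2),\dots,\br(x_R)$.

Now sample at $t=0,1,3$ and take $R=2$, one more than assumption 6 allows. Then $\Gm$ has only three rows and the contradiction disappears. So does uniqueness: the determinant of $[\br(x_1)\ \br(x_2)\ \br(y)]$ equals
$$
(x_2-x_1)(y-x_1)(y-x_2)(x_1+x_2+y),
$$
so that, generically, $y=-x_1-x_2$ gives a spurious source which can replace either of the true ones. Hence the bound on $R$ cannot be raised for all models.

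\section{Conclusion}\label{sec:conclusion}
We have derived the generic uniqueness theorem of \cite{DDL}, with its original assumptions and bounds, from two estimates of the rank of \eqref{eq:G}. The proof also names parameters at which uniqueness holds: it suffices that $\A(\z)$ has full column rank and that the entries of $\f(\bz_1),\dots,\f(\bz_R)$ are algebraically independent over the field generated by the coefficients of $\br$. We cover the exceptional source parameters by countably many zero sets of analytic functions, where the proof in \cite{DDL} needs finitely many. This makes no difference to the theorem, which is a statement about measure.

\appendices
\section{Proof of Theorem \ref{th:main}}\label{app:A}
For $R=1$ the only rank-$1$ term is $\Y$ itself, so we assume $R\geq2$. Subsection \ref{sub:det} gives a sufficient condition for uniqueness, Subsection \ref{sub:gen} shows that it holds almost everywhere, and Subsection \ref{sub:end} combines the two.

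\subsection{A deterministic condition}\label{sub:det}
\begin{lemma}[cf. {\cite[Theorem 7]{DDL}}]\label{lem:det}
Let $\A\in\CC^{K\times R}$ and $\B\in\CC^{N\times R}$ have rank $R$, and let every vector in $\Range(\br)\cap\col\B$ be a multiple of a column of $\B$. If $\A\B^T=\bar\A\bar\B^T$, where $\bar\B$ has $R$ columns, all in $\Range(\br)$, then the two factorizations have the same rank-$1$ terms.
\end{lemma}
\begin{proof}
The $R$-dimensional space $\col\B=\col(\B\A^T)$ is contained in $\col\bar\B$, so the columns of $\bar\B$ form a basis of $\col\B$. Hence, after reordering, $\bar\bb_i=c_i\bb_i$ for all $i$. Then $\sum_i(\ba_i-c_i\bar\ba_i)\bb_i^T=\mathbf 0$. Since the $\bb_i$ are linearly independent, $\ba_i=c_i\bar\ba_i$, and so $\ba_i\bb_i^T=\bar\ba_i\bar\bb_i^T$.
\end{proof}

\subsection{Generic absence of spurious sources}\label{sub:gen}
Let $\KK\subset\CC$ be the field generated by the coefficients of $p_1,\dots,p_N,q_1,\dots,q_N$. It is countable. We call a tuple of complex numbers {\em free} if it is algebraically independent over $\KK$, that is, if no nonzero polynomial with coefficients in $\KK$ vanishes at it. A tuple of vectors is free if the tuple of all their entries is.

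\begin{lemma}\label{lem:free}
Under assumptions 2--3, the tuple $(\f(\bz_1),\dots,\f(\bz_R))$ is defined and free for all $(\bz_1,\dots,\bz_R)$ outside a null set $Z\subset\FF^{Rl}$.
\end{lemma}
\begin{proof}
Let $g$ be the product of the denominators of $f_1,\dots,f_l$. By assumption 3 and the inverse function theorem, the image of $\{g\ne0\}$ under $\f$ contains a nonempty open set $O\subseteq\CC^l$. Let $h$ be a nonzero polynomial over $\KK$ in $Rl$ variables, of degree $e$. After cancellation of denominators,
$$
\bigl(g(\bz_1)\cdots g(\bz_R)\bigr)^{e+1}\,h(\f(\bz_1),\dots,\f(\bz_R))
$$
is analytic on $\CC^{Rl}$ and vanishes wherever some $g(\bz_i)$ does. It is not identically zero, because $h$ cannot vanish on all of $O^R$. Its zeros in $\FF^{Rl}$ thus form a null set. Let $Z$ be the union of these sets over the countably many $h$.
\end{proof}

Free tuples have two useful properties. The first is that they {\em maximize ranks}. If $(\x_1,\dots,\x_R)$ is free, then it lies in $U^R$, and any matrix built from the columns $\br(\bu_i)$ and $\partial_j\br(\bu_i)$ attains its largest rank over $(\bu_1,\dots,\bu_R)\in U^R$ at this tuple. Indeed, a minor is a quotient of polynomials over $\KK$, so it is nonzero at a free tuple as soon as it is nonzero somewhere.

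The second is that one can {\em differentiate with respect to their entries}. A {\em derivation} of a field $\EE$, $\KK\subseteq\EE\subseteq\CC$, is here an additive map $D:\EE\to\CC$ that vanishes on $\KK$ and satisfies $D(ab)=aDb+bDa$. We apply it to vectors entrywise. The product rule implies the quotient rule, and together they give
\begin{equation}\label{eq:chain}
D(\br(\y))=\J(\br,\y)D\y\quad\text{for every }\y\in U\cap\EE^l.
\end{equation}

\begin{lemma}\label{lem:der}
Let $(t_1,\dots,t_m)$ be free, and let $\EE$ be generated by $\KK$, $t_1,\dots,t_m$ and finitely many other complex numbers. For each $j$ there is a derivation $D$ of $\EE$ with $Dt_j=1$ and $Dt_k=0$ for $k\ne j$.
\end{lemma}
\begin{proof}
This is standard; a proof is given in Appendix \ref{app:B}.
\end{proof}

To differentiate an equation with respect to $t_j$ will mean to apply such a $D$, with $\EE$ containing all numbers in the equation. The next lemma is the core of the proof.

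\begin{lemma}\label{lem:key}
Let assumptions 4--6 hold and let $(\x_1,\dots,\x_R)$ be free. Then $\br(\x_1),\dots,\br(\x_R)$ are linearly independent, and in any relation
\begin{equation}\label{eq:spurious}
\br(\y)=\lambda_1\br(\x_1)+\dots+\lambda_R\br(\x_R)
\end{equation}
with $\y\in U$ and $\lambda_i\in\CC$, at most one $\lambda_i$ is nonzero.
\end{lemma}
\begin{proof}
Let $\T$, $d$ and $\Gm$ be as in \eqref{eq:T}--\eqref{eq:G}.

(i) {\em We have $d+R\leq\widehat N$.} By continuity of minors, assumption 5 holds at every point of $U$. Hence $d\leq\widehat l+1$, and by assumption 6 it remains to show that $d\leq\widehat l$ if $\Range(\br)$ is invariant under scaling. Choose $t$ such that $(\x_1,t)$ is free, for instance an entry of $\x_2$, and write $t\,\br(\x_1)=\br(\bv)$ with $\bv\in U$. Differentiate with respect to $t$ and to each entry of $\x_1$. By \eqref{eq:chain}, the vectors $\br(\x_1)$ and $t\,\partial_j\br(\x_1)$ all lie in $\col\J(\br,\bv)$. Since $t\neq0$ and free tuples maximize ranks, $d=\rank\T(\x_1)\leq\widehat l$.

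(ii) {\em We have $\rank\Gm(\x_1,\dots,\x_R)\geq d+R$.} By assumption 4, any subspace of dimension less than $\widehat N$ can be enlarged by a value of $\br$. In particular, $\br$ takes $R$ linearly independent values. Since free tuples maximize ranks, this proves the first claim of the lemma. For the same reason it suffices to find one point $(\bu_1,\dots,\bu_R)\in U^R$ at which $\rank\Gm\geq d+R$.

Choose $\bu_1$ with $\rank\T(\bu_1)=d$, and then $\bu_3,\dots,\bu_R$ one by one, so that
$$
H=\col[\T(\bu_1)\ \br(\bu_3)\ \dots\ \br(\bu_R)]
$$
has dimension $d+R-2$. By (i), $H$ can be enlarged twice more. So there is a $2\times N$ matrix $\Cm$ that annihilates $H$ and maps two values of $\br$ to a basis of $\CC^2$. The entries $\alpha,\beta$ of $\Cm\br$ are then linearly independent rational functions, so $\alpha/\beta$ is not constant. By the quotient rule there are $j$ and $\bu_2\in U$ with
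$$
0\ne(\beta\,\partial_j\alpha-\alpha\,\partial_j\beta)(\bu_2)
=\det\bigl(\Cm\,[\partial_j\br(\bu_2)\ \ \br(\bu_2)]\bigr).
$$
Thus two columns of $\T(\bu_2)$ are linearly independent modulo $H$, and $\rank\Gm(\bu_1,\dots,\bu_R)\geq d+R$.

(iii) {\em A spurious source contradicts (ii).} Suppose that \eqref{eq:spurious} has two nonzero coefficients. Renumbering preserves freeness, so we may assume $\lambda_1\lambda_2\ne0$. By the definition of $d$, the space
$$
W=\col[\T(\y)\ \br(\x_2)\ \dots\ \br(\x_R)]
$$
has dimension at most $d+R-1$. It contains $\br(\x_1)$, because $\lambda_1\ne0$. Differentiating \eqref{eq:spurious} with respect to the $j$th entry of $\x_i$ and using \eqref{eq:chain}, we get
$$
\lambda_i\,\partial_j\br(\x_i)=\J(\br,\y)D\y-\sum_{k=1}^R(D\lambda_k)\,\br(\x_k)\in W.
$$
Taking $i=1,2$ and all $j$, we see that $W$ contains every column of $\Gm(\x_1,\dots,\x_R)$. This contradicts (ii).
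\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sub:end}
Let $Z$ be as in Lemma \ref{lem:free}. The set $\FF^{n-Rl}\times Z$ is a null set, so it has $\mu_n$-measure zero. With assumption 1 it follows that, for $\mu_n$-almost all $\z\in\Omega$, the matrix $\A(\z)$ has rank $R$ and the points $\x_i=\f(\bz_i)$ form a free tuple. For such $\z$, Lemma \ref{lem:key} shows that $\A(\z)$ and $\B(\z)=[\br(\x_1)\ \dots\ \br(\x_R)]$ satisfy the hypotheses of Lemma \ref{lem:det}. The sources of any other decomposition of the form \eqref{eq:model} lie in $\Range(\br)$, whether $\FF=\mathbb R$ or $\FF=\CC$. Hence \eqref{eq:model} is unique.\qed

\section{Proof of Lemma \ref{lem:der}}\label{app:B}
We follow \cite[Chapter VIII, \S5]{Lang}. By freeness, $\KK(t_1,\dots,t_m)$ is a field of rational functions in $m$ variables, and on it we take $D=\partial/\partial t_j$. It remains to extend a derivation $D$ from a field $\mathbb L$ to $\mathbb L(w)$, for one number $w\in\CC$ at a time.

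For $g\in\mathbb L[X]$ let $g^D$ be obtained by applying $D$ to the coefficients, and put
$$
\delta(g)=g^D(w)+c\,g'(w),
$$
with $c\in\CC$ to be chosen. The map $\delta$ is additive and satisfies $\delta(gh)=g(w)\delta(h)+h(w)\delta(g)$. If $w$ is transcendental over $\mathbb L$, take $c=0$. Otherwise let $g_0$ be its minimal polynomial. Since $g_0'$ is nonzero and of lower degree, $g_0'(w)\ne0$, and we choose $c$ such that $\delta(g_0)=0$. Then $\delta$ vanishes on all multiples of $g_0$. In both cases $g(w)=0$ implies $\delta(g)=0$. Hence $D(g(w))=\delta(g)$ is a well-defined extension of $D$ to the ring $\mathbb L[w]$, and $D(a/b)=(bDa-aDb)/b^2$ extends it to $\mathbb L(w)$.\qed

\end{document}
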